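\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\define}{\stackrel{\text{def}}{=}}

\numberwithin{equation}{section}

\begin{document}
\title{On elementary equivalence of finitely generated rings with enough finite simple quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finitely generated associative rings whose finite dimensional irreducible representations separate points. We prove that every finitely presented prime ring of this kind is characterized among all finitely generated rings by one first-order sentence and, if infinite, is bi-interpretable with the integers. The key fact is that the finite simple quotients of an arbitrary finitely generated associative ring are uniformly interpretable in it. We also show that a finitely generated associative ring with infinitely many finite simple quotients has an undecidable theory.
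\\
{\bf 2020 MSC:} 03C60, 16B70, 03D35\\
{\bf Keywords:} Ring, Elementary Equivalence, Quasi-finite Axiomatizability, Bi-interpretability, Trace
\end{abstract}

\section{Introduction}
This paper is concerned with the extent to which a finitely generated ring is determined by its first-order theory. Miasnikov and Sohrabi~\cite{MS} settled the problem for rings with a finitely generated additive group. Aschenbrenner, Kh\'elif, Naziazeno and Scanlon~\cite{AKNS} proved that every finitely generated commutative ring is characterized by one sentence, and Dittmann, Fehm and Iden~\cite{DFI} extended this to commutative algebras over other base rings. Each of these results rests on a large commutative ring of scalars. When no such ring is present, the results known to us concern particular families. The main ones are free associative algebras and group algebras of free groups, treated by Kharlampovich and Myasnikov~\cite{KM1,KM2} by means of the special structure of those algebras. Our aim is a general theorem for non-commutative rings.

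By a \emph{ring} we mean an associative ring with $1$, and ideals are two-sided unless stated otherwise. We write $\X(R)$ for the set of maximal ideals of finite index in $R$. If $\m\in\X(R)$ then $R/\m$ is a matrix ring $M_n(\F_q)$, and we call $n$ the \emph{degree} of $\m$. A finitely generated ring $R$ is said to be \emph{residually finite simple}, or an \emph{RFS-ring} for short, if
$$\bigcap_{\m\in\X(R)}\m=0.$$
Equivalently, the finite dimensional irreducible representations of $R$, over all fields, separate its elements (see Section~\ref{facts:sec}).

\subsection{Statements of the main results}
We denote by $L$ the language of rings with identity. A finitely generated ring $R$ is \emph{quasi-finitely axiomatizable}, or \emph{QFA}, if there is a sentence $\phi_R$ of $L$ such that for every finitely generated ring $S$,
$$S\models\phi_R\Leftrightarrow S\cong R.$$
In Section~\ref{words:sec} we fix a recursive enumeration $w_0,w_1,\ldots$ of the free ring $\Z\langle X_1,\ldots,X_d\rangle$. The \emph{word problem} of $R$ with respect to a generating tuple $\bar a=(a_1,\ldots,a_d)$ is the set
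$$W(\bar a)\define\{k\in\N: w_k(\bar a)=0\}.$$
It is \emph{arithmetical} if it is definable in $\langle\N,+,\cdot\rangle$. This property does not depend on $\bar a$. It holds for all finitely presented rings, and for all recursively presented ones.

The following is the main result of the paper.

\begin{thm}\label{main:thm}
Every prime RFS-ring with arithmetical word problem is QFA. If it is infinite then it is bi-interpretable with $\Z$.
\end{thm}

Here are some of the rings to which it applies.

\begin{cor}\label{examples:cor}
The following rings are QFA and bi-interpretable with $\Z$:
\begin{enumerate}
\item the Weyl algebras $A_n(\Z)$,
\item the universal enveloping ring of any Lie ring whose additive group is free abelian of finite rank,
\item the group ring $\Z[G]$ of any finitely generated, recursively presented, residually finite group $G$ without non-trivial finite normal subgroups.
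\end{enumerate}
\end{cor}

Primeness can be relaxed.

\begin{thm}\label{nonprime:thm}
A finitely generated ring $R$ is QFA in each of the following cases.
\begin{enumerate}
\item $R$ is an RFS-ring with arithmetical word problem and finitely many minimal prime ideals.
\item $R$ is finitely presented and left Noetherian, and its quotient by the prime radical is an RFS-ring.
\end{enumerate}
\end{thm}

Part (2) covers the finitely generated commutative rings, the unital associative rings with a finitely generated additive group, and the integral group rings of polycyclic-by-finite groups.

For rings satisfying a polynomial identity (PI-rings), Theorem~\ref{main:thm} will be deduced from the commutative case in~\cite{AKNS}. The substance of the paper lies in the remaining case, where we prove more. Let $\PP_d$ be the class of $d$-generated prime RFS-rings which are not PI-rings. For a generating tuple $\bar a$ put $\N_{\bar a}\define\langle\N,+,\cdot,W(\bar a)\rangle$. The next theorem makes no assumption on the word problem.

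\begin{thm}\label{uniform:thm}
Let $R\in\PP_d$ be generated by $\bar a\in R^d$. There is a bijection $\rho:R\to\N$ under which the relations definable in $\langle R,\bar a\rangle$ correspond exactly to the relations definable in $\N_{\bar a}$. The translations of formulas in both directions depend only on $d$.
\end{thm}

In particular these rings are rich in the sense of~\cite{KMS}: in them, first-order logic with parameters has the power of weak second-order logic. We also obtain a complete set of elementary invariants. For $R\in\PP_d$ let $Inv_d(R)$ be the set of sentences that hold in $\N_{\bar a}$ for some generating $d$-tuple $\bar a$ of $R$.

\begin{thm}\label{classification:thm}
Assume $R\in\PP_d$ and $S$ is a finitely generated ring. The following conditions are equivalent.
\begin{enumerate}
\item $R\equiv S$.
\item $S\in\PP_d$ and $Inv_d(R)=Inv_d(S)$.
\end{enumerate}
\end{thm}

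These results rest on a statement about arbitrary finitely generated rings.

\begin{thm}\label{definable:thm}
For each $d$ there are formulas $\tau_d(z,\bar y,\bar x)$ and $\mu_d(\bar y,\bar x)$ of $L$ such that for every ring $R$ generated by a $d$-tuple $\bar a$,
$$\X(R)=\{\tau_d(R,\bar r,\bar a):\bar r\in R^{d+7},\ R\models\mu_d(\bar r,\bar a)\}.$$
\end{thm}

Noskov~\cite{Noskov} proved that infinite finitely generated commutative rings have undecidable theories. Our method gives the following extension.

\begin{thm}\label{undecidable:thm}
If $R$ is a finitely generated ring and $\X(R)$ is infinite, then $Th(R)$ is undecidable.
\end{thm}

Finally, in Theorem~\ref{nonprime:thm}(1) one can drop neither the condition on the word problem nor the condition on minimal primes.

\begin{thm}\label{sharp:thm}
\begin{enumerate}
\item The class $\PP_6$ contains $2^{\aleph_0}$ pairwise non-isomorphic elementarily equivalent rings.
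\item There is an RFS-ring with arithmetical word problem which is not QFA.
\end{enumerate}
\end{thm}

We do not know whether Theorem~\ref{main:thm} holds for all prime residually finite rings with arithmetical word problem. Nor do we know whether some infinite finitely generated ring with finite $\X(R)$ has a decidable theory.

\subsection{Our approach}
The basic obstacle in a non-commutative ring is that the ideal generated by an element $r$ consists of sums $\sum u_jrv_j$ of unbounded length, so that there is no evident formula for it. However, $urv$ is congruent to $rvu$ modulo commutators, and in a finitely generated ring every sum of commutators is a sum of boundedly many. It follows that a finitely generated ideal is definable as soon as the quotient has a non-degenerate trace. Matrix rings have such a trace. By an observation of Kassabov~\cite{Kassabov}, they also have presentations in which the number of relations is independent of the size of the matrices. Together these facts give Theorem~\ref{definable:thm}.

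A matrix of degree $n$ stores a sequence of $n$ vectors. So a quotient of degree $n$ can evaluate the polynomials $w_0,\ldots,w_{n-1}$ at the generators. It remains to combine the computations made in different quotients. If $R$ is a prime RFS-ring then the sets $\{\m:c\notin\m\}$, for $c\neq0$, generate a proper filter on $\X(R)$, and this filter is definable. If moreover $R$ is not a PI-ring then the degrees tend to infinity along the filter, and every computation stabilizes at its true value. This gives Theorem~\ref{uniform:thm}. The passage from arithmetic to a single axiom follows an idea of Kh\'elif and Scanlon, for which see~\cite[Theorem 7.14]{Nies} and~\cite{AKNS}.

\subsection{Organization of the paper}
Section~\ref{pre:sec} fixes notation and collects known facts. Theorem~\ref{definable:thm} is proved in Section~\ref{quotients:sec}. Section~\ref{main:sec} contains the proofs of Theorems~\ref{uniform:thm}, \ref{classification:thm} and~\ref{main:thm}, and of Corollary~\ref{examples:cor}. In Section~\ref{general:sec} we pass to rings which need not be prime and prove Theorems~\ref{nonprime:thm} and~\ref{undecidable:thm}. The examples for Theorem~\ref{sharp:thm} are given in Section~\ref{sharp:sec}.

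\section{Preliminaries}\label{pre:sec}

\subsection{An enumeration of the free ring}\label{words:sec}
Fix $d\geq1$. The map $(j,l)\mapsto(j+l)^2+j$ is injective on $\N^2$. For $m\in\N$ and $1\leq i\leq d$ set
\begin{equation}\label{enum:eqn}
\begin{split}
w_0&=1,\\
w_{(d+1)m+i+1}&=X_iw_m,\\
w_{(d+1)m+1}&=\begin{cases}w_j-w_l&\text{if }m=(j+l)^2+j,\\ 0&\text{if $m$ is not of this form.}\end{cases}
\end{split}
\end{equation}
Each $w_k$ is defined exactly once, in terms of earlier members of the sequence. The set of all $w_k$ contains $1$ and is closed under subtraction and under left multiplication by the $X_i$. Hence it is all of $\Z\langle X_1,\ldots,X_d\rangle$.

\subsection{Preliminaries on logic}
Our reference for interpretations is~\cite{Hodges}. If $I$ is a definable ideal of $R$ then any first-order statement about $R/I$ translates into one about $R$, uniformly in the parameters that define $I$. We use this without comment.

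A ring $R$ is \emph{bi-interpretable with $\Z$} if there is a bijection $R\to\N$ under which the relations definable in $R$ with parameters correspond exactly to the arithmetical relations. This is equivalent to the usual definition~\cite{AKNS}. Suppose such a ring is generated by $\bar a$. Then all parameters may be replaced by $\bar a$, and definitions by recursion are available in $R$. For instance $\{w_k(\bar a):k\in Y\}$ is definable over $\bar a$ whenever $Y$ is arithmetical.

A \emph{QFA formula} for a ring $R$ with generating tuple $\bar a$ is a formula $\phi(\bar x)$ with the following property. For every finitely generated ring $S$ and every tuple $\bar b$ in $S$, we have $S\models\phi(\bar b)$ if and only if $\bar a\mapsto\bar b$ extends to an isomorphism $R\to S$. The sentence $\exists\bar x\,\phi(\bar x)$ then shows that $R$ is QFA. Finite rings clearly have QFA formulas.

\begin{thm}[\cite{AKNS}]\label{AKNS:thm}
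An infinite finitely generated commutative domain is bi-interpretable with $\Z$, and has a QFA formula with respect to any generating tuple.
\end{thm}

\subsection{Some preliminary facts on rings}\label{facts:sec}
We use three classical theorems, see~\cite{Rowen} and~\cite{Procesi}.
\begin{enumerate}
\item (Amitsur--Levitzki) For $n\leq N$, the ring of $n\times n$ matrices over a field satisfies the standard identity $s_{2N}=0$.
\item (Posner--Rowen) Let $R$ be a prime PI-ring with center $Z$, and let $K$ be the field of fractions of $Z$. Then $R$ embeds in $R\otimes_ZK$, which is a finite dimensional central simple $K$-algebra.
\item (Amitsur--Procesi) A finitely generated semiprime PI-ring is an RFS-ring. In particular its Jacobson radical is zero.
\end{enumerate}
The image of a ring under a finite dimensional irreducible representation is a prime PI-ring. So (3) gives the equivalence of the two descriptions of RFS-rings in the introduction.

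The next lemma is a form of the Artin--Tate lemma.

\begin{lem}\label{PI:lem}
Let $R$ be a prime PI-ring generated by $\bar a$, with $Z$ and $K$ as above. Choose a $K$-basis $u_1=1,u_2,\ldots,u_m$ of $R\otimes_ZK$ inside $R$. Let $c\in Z\setminus\{0\}$ be a common denominator of the structure constants of this basis and of the coordinates of the $a_i$. Let $\bar\gamma$ list these elements of $K$ together with $1/c$. Then $A=Z[1/c]$ is generated as a ring by $\bar\gamma$, and $R[1/c]=\bigoplus_jAu_j$.
\end{lem}
\begin{proof}
Let $A_0\subseteq A$ be the subring generated by $\bar\gamma$. Then $\bigoplus_jA_0u_j$ is a ring containing $R$. Since $u_1=1$ we get $Z\subseteq A_0$, whence $A_0=A$. The second claim follows.
\end{proof}

\begin{lem}\label{justinfinite:lem}
An infinite finitely generated ring $R$ has an infinite prime quotient.
\end{lem}
\begin{proof}
First, a left ideal $I$ of finite index is finitely generated. Indeed, let $\bar a$ generate $R$, let $Y$ be a transversal for $I$, and let $\tilde r\in Y$ represent $r$. Let $I_0$ be the left ideal generated by the elements $r-\tilde r$, where $r$ runs over $1$, $y-y'$ and $a_iy$ with $y,y'\in Y$. Then $Y+I_0$ is a left ideal containing $1$, so $I_0=I$.

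By Zorn's lemma $R$ therefore has an infinite quotient $R'$ whose non-zero ideals all have finite index. Suppose $IJ=0$ for non-zero ideals $I,J$ of $R'$. Then $J$ is a finitely generated module over the finite ring $R'/I$. So $J$ and $R'$ are finite, a contradiction.
\end{proof}

\section{Interpretability of the finite simple quotients}\label{quotients:sec}
Throughout this section $R$ is an arbitrary ring generated by $\bar a=(a_1,\ldots,a_d)$.

\subsection{Commutators and traces}
We write $[u,v]=uv-vu$. Call an ideal $P$ of $R$ \emph{tracial} if there is an additive map from $R/P$ to an abelian group which vanishes on all commutators but on no non-zero right ideal. A prime ideal $P$ such that $R/P$ is a PI-ring is tracial, because the reduced trace form of a central simple algebra is non-degenerate. This applies in particular to the members of $\X(R)$.

For $\bar r=(r_1,\ldots,r_k)\in R^k$ let $T(\bar r)$ be the set of $z\in R$ satisfying
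\begin{equation}\label{T:eqn}
\forall u\,\exists v_1,\ldots,v_k\,\exists z_1,\ldots,z_d\ \Big(zu=\sum_{j=1}^kr_jv_j+\sum_{i=1}^d[a_i,z_i]\Big).
\end{equation}

\begin{lem}\label{trace:lem}
Let $I$ be the ideal generated by $\bar r$. Then $T(\bar r)$ is an ideal containing $I$, and it is contained in every tracial ideal that contains $I$.
\end{lem}
\begin{proof}
Let $C$ be the additive group of all sums $\sum_i[a_i,z_i]$. The identity
$$[uv,z]=[u,vz]+[v,zu]$$
shows that the set of $u$ with $[u,R]\subseteq C$ is a subring. It contains $\bar a$, so $C$ contains all commutators. Since $ur_jv=r_jvu+[u,r_jv]$, we have $\sum_jr_jR+C=I+C$. Therefore
$$T(\bar r)=\{z\in R:zR\subseteq I+C\}.$$
This is a right ideal containing $I$. It is also a left ideal, as $szu=zus+[s,zu]$. If $P\supseteq I$ is tracial then the trace of $R/P$ vanishes on the image of $T(\bar r)$. So this image is zero.
\end{proof}

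\subsection{Presentations of finite simple rings}
The following is a variant of the presentation of $M_n(\Z)$ given in~\cite{Kassabov}.

\begin{lem}\label{presentation:lem}
Every finite simple ring has a presentation with three generators and seven relations.
\end{lem}
\begin{proof}
Consider $M_n(\F_q)$, where $\F_q=\Z[t]/(p,f(t))$ with $p$ prime and $f$ monic. Let $\Lambda$ be the ring with generators $x,y,t$ and the relations
\begin{gather*}
p=0,\qquad f(t)=0,\qquad tx=xt,\qquad ty=yt,\\
xe=0,\qquad y^n=0,\qquad xy+y^{n-1}ex^{n-1}=1,
\end{gather*}
where $e$ abbreviates $1-yx$. On the standard basis $\epsilon_1,\ldots,\epsilon_n$ of $\F_q^n$ define
\begin{equation}\label{shifts:eqn}
x\epsilon_j=\epsilon_{j-1},\qquad y\epsilon_j=\epsilon_{j+1},\qquad\text{with }\epsilon_0=\epsilon_{n+1}=0.
\end{equation}
These matrices and the scalar $t$ satisfy the relations, and the products $y^iex^j$ with $0\leq i,j<n$ are the matrix units. So $\Lambda$ maps onto $M_n(\F_q)$. It suffices to show that these $n^2$ products span $\Lambda$ over $\F_q$.

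Their span contains $\sum_{i<n}y^iex^i=1-y^nx^n=1$, and it is closed under left multiplication by $y$. We claim that $xy^ie=y^{i-1}e$ for $1\leq i<n$. By induction on $i$ we have $x^{n-1}y^{i-1}e=x^{n-i}e=0$, and hence
$$xy^ie=(1-y^{n-1}ex^{n-1})y^{i-1}e=y^{i-1}e.$$
As $xe=0$, the span is closed under left multiplication by $x$ as well. So it is all of $\Lambda$.
\end{proof}

\begin{cor}\label{bounded:cor}
Every $\m\in\X(R)$ is equal to $T(\bar r)$ for some $\bar r\in R^{d+7}$.
\end{cor}
\begin{proof}
Lift the generators of $R/\m$ from Lemma~\ref{presentation:lem} to $x,y,t\in R$, and write $a_i\equiv g_i(x,y,t)$ modulo $\m$. Let $\bar r$ consist of the seven relators and the elements $a_i-g_i(x,y,t)$. The ideal $I$ generated by $\bar r$ lies in $\m$, and $R/I$ is a quotient of the finite ring $R/\m$. So $I=\m$. Since $\m$ is tracial, Lemma~\ref{trace:lem} gives $T(\bar r)=\m$.
\end{proof}

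\subsection{Recognizing finite simple rings}
It remains to decide which of the ideals $T(\bar r)$ belong to $\X(R)$.

\begin{lem}\label{recognize:lem}
There is a formula $\sigma_d(\bar x)$ of $L$ such that a ring $Q$ generated by a $d$-tuple $\bar a$ satisfies $\sigma_d(\bar a)$ if and only if it is finite and simple.
\end{lem}
\begin{proof}
Given $e,x\in Q$, put $V=Qe$. Let $\U$ be the family of those subgroups $zV$, $z\in Q$, that are invariant under left multiplication by $x$. For $U\in\U$ put
$$U^+=U+a_1U+\cdots+a_dU.$$
The formula $\sigma_d(\bar a)$ says that $Q$ is prime and that there exist $e,x$ such that
\begin{enumerate}
\item $e$ is a non-zero idempotent and $F=eQe$ is a field,
\item $\U$ is linearly ordered by inclusion and contains $eV$,
\item $U^+\in\U$ for all $U\in\U$,
\item either $eV=V$, or $U^+=V$ for some $U\in\U$ different from $V$.
\end{enumerate}
In both directions we use the chain $U_0=eV$, $U_{j+1}=U_j^+$. Since $\bar a$ generates $Q$, its union is $V$.

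Assume $Q\models\sigma_d(\bar a)$. Each $U_j$ is a finite dimensional right $F$-space. A member $U\neq V$ of $\U$ cannot contain all the $U_j$, so by (2) and (3) it lies in one of them. By (4), $V$ is finite dimensional. Since $Q$ is prime, (1) implies that $V$ is a faithful simple $Q$-module with endomorphism ring $F$. The density theorem gives $Q\cong M_n(F)$. The field $F$ is generated as a ring by the entries of the $a_i$, so it is finite.

Conversely let $Q=M_n(\F_q)$, and let $e$ be an idempotent of rank one. Every subspace of $V$ has the form $zV$. We refine the chain of the $U_j$ to a complete flag which is closed under $U\mapsto U^+$. Start with any maximal chain of subspaces between $U_0$ and $U_1$. Suppose a maximal chain between $U_{j-1}$ and $U_j$ has been chosen. Its image under $U\mapsto U^+$ is a chain between $U_j$ and $U_{j+1}$, which we refine to a maximal one. Finally add the subspace $0$. Let $x$ be a nilpotent Jordan block whose invariant subspaces are the members of this flag. Then (1)--(4) hold.
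\end{proof}

\noindent\emph{Proof of Theorem~\ref{definable:thm}.}
Let $\tau_d(z,\bar r,\bar a)$ be the formula~\eqref{T:eqn} with $k=d+7$, and let $\mu_d(\bar r,\bar a)$ say that $R/T(\bar r)\models\sigma_d(\bar a)$. Now apply Lemma~\ref{trace:lem}, Corollary~\ref{bounded:cor} and Lemma~\ref{recognize:lem}.\qed

\section{Elementary equivalence of prime RFS-rings}\label{main:sec}

\subsection{Arithmetic in a matrix ring}\label{matrix:sec}
Let $Q=M_n(\F_q)$ and $\bar a\in Q^d$. All formulas in this subsection are independent of $n$, $q$ and $\bar a$.

A non-zero idempotent $e$ has rank one exactly when $eQe$ is commutative. For such an $e$, the ring $Q$ is the full endomorphism ring of the $n$-dimensional space $V=Qe$. A vector lies in the span of a set $B\subseteq V$ if and only if it is killed by every element of $Q$ that kills $B$. So spans of definable sets are definable, and it is a first-order property of a definable set to be a basis of $V$.

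For $x,y\in Q$ and $u\in V$ put
$$B=\{\pi u:\ \pi\in Q,\ \pi^2=\pi\neq0,\ (1-\pi)x\pi=0,\ \pi y(1-\pi)=0\}.$$
For $z\in Q$ define a binary relation on $B$ by
$$b\to_zb'\ \Leftrightarrow\ zb\notin span(B\setminus\{b'\}).$$

\begin{defn}
The tuple $(e,x,y,u,z)$ is a \emph{frame} if $e$ is an idempotent of rank one, $u\in Qe$, the set $B$ is a basis of $Qe$, and $\to_z$ is a linear order on $B$.
\end{defn}

The set of frames is definable. Given a frame, we use its order to identify $B$ with $\{0,\ldots,n-1\}$.

\begin{lem}\label{frame:lem}
Frames exist. For any frame, every map $B\to V$ has the form $b\mapsto z'b$, and every binary relation on $B$ has the form $\to_{z'}$, for a suitable $z'\in Q$.
\end{lem}
\begin{proof}
If $B$ is a basis then $b\to_{z'}b'$ says that the corresponding matrix entry of $z'$ is non-zero. So the second statement holds whenever $B$ is a basis, and for the first we only need to arrange this.

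Take $x,y$ as in~\eqref{shifts:eqn} for some basis of $V$, and let $u=\epsilon_1+\cdots+\epsilon_n$. The conditions on $\pi$ say that its image is $x$-invariant and its kernel is $y$-invariant. So $\pi$ is the projection onto $\langle\epsilon_1,\ldots,\epsilon_j\rangle$ along $\langle\epsilon_{j+1},\ldots,\epsilon_n\rangle$ for some $j\geq1$. Hence $B=\{\epsilon_1+\cdots+\epsilon_j:1\leq j\leq n\}$, which is a basis.
\end{proof}

Suppose that $r\in Q$ equals $w_k(\bar a)$ for some $k<n$, and take the least such $k$. Put
$$\rho_Q(r)\define|\{w_0(\bar a),\ldots,w_{k-1}(\bar a)\}|.$$
This number is less than $n$. If there is no such $k$ then $\rho_Q(r)$ is undefined.

\begin{lem}\label{evaluation:lem}
The following relations, where $i,j,k\in B$ and $r\in Q$, are uniformly definable from $\bar a$ and an arbitrary frame:
$$i+j=k,\qquad i\cdot j=k,\qquad r=w_k(\bar a),\qquad\rho_Q(r)=k.$$
\end{lem}
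\begin{proof}
By Lemma~\ref{frame:lem} we may quantify over binary relations on $B$ and over maps $B\to V$. In particular we can say that two definable subsets of $B$ have the same size. Now $i+j=k$ holds if and only if $i\leq k$ and the intervals $[0,j)$ and $[i,k)$ have the same size. Next, $i\cdot j=k$ holds if and only if some $f:[0,j]\to B$ satisfies $f(0)=0$, $f(j)=k$ and $f(l+1)=f(l)+i$ for $l<j$.

It follows that the relations between indices which occur in~\eqref{enum:eqn} are definable on $B$. Indeed, no intermediate value in them exceeds the index being defined. For $v\in V$, the map $f(k)=w_k(\bar a)v$ is the unique map $B\to V$ that satisfies $f(0)=v$ and the recursion~\eqref{enum:eqn}, with $a_i$ in place of $X_i$. So $r=w_k(\bar a)$ if and only if, for every $v\in V$, this map satisfies $f(k)=rv$.

Finally, let $k$ be least with $w_k(\bar a)=r$. Then $\rho_Q(r)$ is the size of the definable set of those $j<k$ for which $w_j(\bar a)\neq w_l(\bar a)$ for all $l<j$.
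\end{proof}

\subsection{The case of rings in $\PP_d$}
Let $R\in\PP_d$ be generated by $\bar a\in R^d$. We say that a property holds for \emph{almost all} $\m\in\X(R)$ if there is $c\neq0$ in $R$ such that it holds whenever $c\notin\m$.

\begin{lem}\label{filter:lem}
\begin{enumerate}
\item The subsets of $\X(R)$ that contain almost all $\m$ form a proper filter.
\item For each $N$, almost all $\m$ have degree greater than $N$.
\item For each formula $\theta$ of $L$, the condition ``$R/\m\models\theta(\bar s,\bar a)$ for almost all $\m$'' is expressed by a formula in $\bar s$ and $\bar a$ which depends only on $\theta$ and $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $c\neq0$ lies outside some $\m$, since $R$ is an RFS-ring. If $c,c'\neq0$ then $csc'\neq0$ for some $s$, since $R$ is prime. An ideal that omits $csc'$ omits both $c$ and $c'$. This proves (1). For (2) let $c$ be a non-zero value of the standard polynomial $s_{2N}$ in $R$, and use the Amitsur--Levitzki theorem. Part (3) follows from Theorem~\ref{definable:thm}.
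\end{proof}

For $r\in R$ let $k$ be least with $w_k(\bar a)=r$, and put
$$\rho(r)\define|\{w_0(\bar a),\ldots,w_{k-1}(\bar a)\}|.$$
Thus $\rho$ numbers the elements of $R$ in order of first appearance. As $R$ is infinite, $\rho:R\to\N$ is a bijection. Define operations $\oplus$, $\otimes$ and a map $ev$ on $R$ by
$$\rho(r\oplus s)=\rho(r)+\rho(s),\qquad\rho(r\otimes s)=\rho(r)\rho(s),\qquad ev(s)=w_{\rho(s)}(\bar a).$$

\begin{prop}\label{arithmetic:prop}
The operations $\oplus$, $\otimes$ and $ev$ are defined in $\langle R,\bar a\rangle$ by formulas which depend only on $d$.
\end{prop}
\begin{proof}
Write $\rho_\m(r)$ for $\rho_{R/\m}(r+\m)$. Fix $r$, and let $k$ be least with $w_k(\bar a)=r$. By Lemma~\ref{filter:lem}, almost all $\m$ have degree greater than $k$ and omit all the non-zero differences of $w_0(\bar a),\ldots,w_k(\bar a)$. For these $\m$, the number $\rho_\m(r)$ is defined and equals $\rho(r)$.

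Since the filter is proper, it follows that $r\oplus s=t$ if and only if, for almost all $\m$, the numbers $\rho_\m(r),\rho_\m(s),\rho_\m(t)$ are defined and satisfy
$$\rho_\m(r)+\rho_\m(s)=\rho_\m(t).$$
The same goes for $\otimes$. Likewise $r=ev(s)$ if and only if, for almost all $\m$, the number $\rho_\m(s)$ is defined and $r\equiv w_{\rho_\m(s)}(\bar a)$ modulo $\m$. Here we use that almost all $\m$ omit $r-ev(s)$ if it is non-zero.

By Lemma~\ref{evaluation:lem}, each of these conditions on $R/\m$ is first-order, after quantifying over frames. Now apply Lemma~\ref{filter:lem}(3).
\end{proof}

\noindent\emph{Proof of Theorem~\ref{uniform:thm}.}
The map $\rho$ is an isomorphism from $\langle R,\oplus,\otimes,ev^{-1}(0)\rangle$ onto $\N_{\bar a}$. So Proposition~\ref{arithmetic:prop} translates each formula $\theta$ in the language of $\N_{\bar a}$ into a formula $\theta^*$ of $L$ with parameters $\bar a$.

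Conversely, the relations $w_k=w_j-w_l$ and $w_k=w_jw_l$ in the free ring are recursive in $j,k,l$. Hence the relations
$$w_k(\bar a)=w_j(\bar a),\qquad w_k(\bar a)=w_j(\bar a)-w_l(\bar a),\qquad w_k(\bar a)=w_j(\bar a)w_l(\bar a)$$
are uniformly definable in $\N_{\bar a}$, and so is the surjection $k\mapsto\rho(w_k(\bar a))$. This defines the images under $\rho$ of the ring operations and of the generators $a_i=w_{i+1}(\bar a)$.\qed

\medskip
Next we show that finitely many axioms force the arithmetic just defined to be the standard one.

\begin{prop}\label{axioms:prop}
There is a formula $\Gamma_d(\bar x)$ of $L$ with the following properties.
\begin{enumerate}
\item Every generating $d$-tuple of a ring in $\PP_d$ satisfies $\Gamma_d$.
\item Let $S$ be any finitely generated ring and let $S\models\Gamma_d(\bar b)$. Then $\bar b$ generates $S$, and $S$ is a prime RFS-ring. Moreover the formulas of Proposition~\ref{arithmetic:prop}, with parameters $\bar b$, define a structure $\langle S,\oplus,\otimes,ev^{-1}(0)\rangle$ isomorphic to $\N_{\bar b}$.
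\end{enumerate}
\end{prop}
\begin{proof}
Let $R\in\PP_d$ be generated by $\bar a$. Put $E(0)=0$. Let $E(k+1)$ be the least number greater than $E(k)$ which bounds $\rho(r-s)$ and $\rho(rs)$ for all $r,s$ with $\rho(r),\rho(s)\leq E(k)$. By the usual coding of finite sequences, $E$ is uniformly definable in $\N_{\bar a}$. Via $\rho$ we regard $E$ as a function on $R$, defined by a formula that depends only on $d$.

The formula $\Gamma_d(\bar b)$ says the following about a ring $S$.
\begin{enumerate}
\item[(a)] The formulas for $\oplus$ and $\otimes$ make $S$ the non-negative part of a discretely ordered commutative ring. We write $\preceq$ for its order and $\underline m$ for its numerals.
\item[(b)] The formula for $ev$ defines a surjection $S\to S$ which satisfies the recursion~\eqref{enum:eqn}, with $b_i$ in place of $X_i$ and with indices computed by $\oplus$ and $\otimes$.
\item[(c)] The formula for $E$ defines a non-decreasing function with $k\preceq E(k)$ for all $k$. If $r,s\preceq E(k)$ then $r-s\preceq E(k\oplus\underline1)$ and $rs\preceq E(k\oplus\underline1)$.
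\item[(d)] $S$ is prime, and the intersection of the sets $\tau_d(S,\bar r,\bar b)$ with $S\models\mu_d(\bar r,\bar b)$ is zero.
\end{enumerate}
Part (1) is clear.

Let $S$ be finitely generated and let $S\models\Gamma_d(\bar b)$. Suppose some element of $S$ is not a numeral. By (a) we can choose $k\in S$ above all numerals and above a finite generating set of $S$ that contains $1$. Every element of $S$ is obtained from this set by finitely many subtractions and multiplications. By (c) it is therefore bounded by $E(k\oplus\underline m)$ for some $m\in\N$, and hence by $E(k\oplus k)$. This is impossible, since $\preceq$ has no greatest element.

So $m\mapsto\underline m$ is an isomorphism of $\langle\N,+,\cdot\rangle$ onto $\langle S,\oplus,\otimes\rangle$. By (b) and induction, $ev(\underline m)=w_m(\bar b)$ for all $m$. Thus $\bar b$ generates $S$, and $ev^{-1}(0)$ corresponds to $W(\bar b)$. Theorem~\ref{definable:thm} now applies to $\bar b$, and (d) shows that $S$ is a prime RFS-ring.
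\end{proof}

\noindent\emph{Proof of Theorem~\ref{classification:thm}.}
Assume $R\equiv S$. Then $S\models\exists\bar x\,\Gamma_d(\bar x)$ and $S$ is not a PI-ring, so $S\in\PP_d$ by Proposition~\ref{axioms:prop}. In a ring from $\PP_d$ the formula $\Gamma_d$ defines the set of generating $d$-tuples. So a sentence $\theta$ belongs to $Inv_d$ of such a ring exactly when the ring satisfies $\exists\bar x\,(\Gamma_d(\bar x)\wedge\theta^*(\bar x))$. This gives (2).

Assume (2), and let $R\models\phi$. The translation of $\phi$ given by Theorem~\ref{uniform:thm} lies in $Inv_d(R)=Inv_d(S)$. Hence $S\models\phi$.\qed

\begin{cor}\label{nonPI:cor}
If $R\in\PP_d$ has arithmetical word problem, then it is bi-interpretable with $\Z$ and has a QFA formula with respect to any generating $d$-tuple $\bar a$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{uniform:thm}. Let $\omega(k)$ define $W(\bar a)$ in arithmetic, and let $\theta$ be the sentence $\forall k\,(W(k)\leftrightarrow\omega(k))$. Then $\bar a$ satisfies $\Gamma_d\wedge\theta^*$. Suppose a tuple $\bar b$ in a finitely generated ring $S$ satisfies this formula. By Proposition~\ref{axioms:prop}, $\bar b$ generates $S$ and $W(\bar b)=W(\bar a)$. So $\bar a\mapsto\bar b$ extends to an isomorphism.
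\end{proof}

\subsection{The case of PI-rings}
The center of a finitely generated prime PI-ring need not be finitely generated. To apply Theorem~\ref{AKNS:thm} we therefore define a localization of it. As in~\cite{AKNS}, the device is to use the Jacobson radical in place of the nilradical.

Let $Z$ be a commutative domain with field of fractions $K$, and let $0\neq c\in Z$. For $\xi\in K$ put $I_\xi=\{z\in Z:z\xi\in Z\}$. The set
$$Z_c^\sharp\define\{\xi\in K:I_\xi+(1-cz)Z=Z\text{ for all }z\in Z\}$$
is uniformly interpretable in $\langle Z,c\rangle$.

\begin{lem}\label{localization:lem}
We have $Z[1/c]\subseteq Z_c^\sharp$. If $A$ is a finitely generated subring of $K$ containing $Z[1/c]$, then $Z_c^\sharp\subseteq A$.
\end{lem}
\begin{proof}
If $\xi\in Z[1/c]$ then $c$ is nilpotent modulo $I_\xi$, so each $1-cz$ is a unit modulo $I_\xi$.

If $\xi\notin A$ then $I_\xi A\neq A$. Take a maximal ideal $\mathfrak n$ of $A$ containing $I_\xi$. The field $A/\mathfrak n$ is finite and $c$ is a unit of $A$, so $1-c^m\in\mathfrak n$ for some $m\geq1$. The element $z=c^{m-1}$ shows that $\xi\notin Z_c^\sharp$.
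\end{proof}

\begin{prop}\label{PI:prop}
An infinite finitely generated prime PI-ring $R$ is bi-interpretable with $\Z$, and has a QFA formula with respect to any generating tuple $\bar a$.
\end{prop}
\begin{proof}
We use the notation of Lemma~\ref{PI:lem}. By Lemma~\ref{localization:lem}, $A=Z_c^\sharp$. So the infinite domain $A$ and the coordinate map $R\to A^m$ are interpretable in $R$. Give $A^m$ the multiplication determined by the structure constants. The image $Y$ of $R$ is then a finitely generated subring of $A^m$. Since $A$ is bi-interpretable with $\Z$, the set $Y$ is defined in $A$ by a formula $\eta(\bar\xi,\bar\gamma)$. The ring operations of $Y$ are arithmetical. Conversely, all arithmetical relations on $Y$ are definable in $A$ and hence in $R$. So $R$ is bi-interpretable with $\Z$.

Let $\psi$ be a QFA formula for $A$ and $\bar\gamma$. Write $c$, the $u_j$ and the entries of $c\bar\gamma$ as polynomials in $\bar a$, using the constant $1$ for $u_1$. For a tuple $\bar b$ in a ring $S$, let $c'$, $u_j'$ and $\bar\gamma'$ be given by the same expressions. Our formula says:
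\begin{enumerate}
\item $S$ is prime, $c'$ is a non-zero element of its center $Z'$, and the numerators of $\bar\gamma'$ lie in $Z'$.
\item The $u_j'$ form a basis of $S\otimes_{Z'}K'$ over the field of fractions $K'$ of $Z'$. Its structure constants and the coordinates of the $b_i$ are the corresponding entries of $\bar\gamma'$.
\item $A'=(Z')^\sharp_{c'}$ is a subring of $K'$, and $A'\models\psi(\bar\gamma')$.
\item The coordinate vectors of the elements of $S$ are exactly the solutions of $\eta(\bar\xi,\bar\gamma')$ in $A'$.
\end{enumerate}
It holds for $\bar a$ in $R$. Suppose it holds for $\bar b$ in a finitely generated ring $S$. Let $A_0\subseteq A'$ be generated by $\bar\gamma'$ and the coordinates of finitely many generators of $S$. Then $S\subseteq\bigoplus_jA_0u_j'$, so $A_0$ contains $Z'[1/c']$. By Lemma~\ref{localization:lem}, $A'=A_0$ is finitely generated. By (3), $\bar\gamma\mapsto\bar\gamma'$ extends to an isomorphism $A\to A'$. By (2) and (4) it induces an isomorphism $R\to S$ that takes $\bar a$ to $\bar b$.
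\end{proof}

\noindent\emph{Proof of Theorem~\ref{main:thm}.}
The finite case is trivial. An infinite prime RFS-ring is either a PI-ring, or it lies in $\PP_d$ whenever it is $d$-generated. Apply Proposition~\ref{PI:prop} or Corollary~\ref{nonPI:cor}. In every case we obtain a QFA formula with respect to any generating tuple.\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{examples:cor}.}
A ring $R$ as in (1) or (2) is a finitely presented domain with free additive group. For each prime $p$, the quotient $R/pR$ is a Weyl algebra over $\F_p$ or the enveloping algebra of a finite dimensional Lie algebra over $\F_p$. Such an algebra is a domain and a finite module over its center, so it is an RFS-ring. Since $\bigcap_ppR=0$, so is $R$.

In (3) the ring $\Z[G]$ is recursively presented, and it is prime by Connell's theorem~\cite{Connell}. A non-zero element of it survives in $\F_p[H]$ for some finite quotient $H$ of $G$ and all large $p$. For large $p$ this ring is semisimple. So $\Z[G]$ is an RFS-ring.\qed

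\section{Rings which need not be prime}\label{general:sec}

\subsection{Quasi-finite axiomatizability}
\noindent\emph{Proof of Theorem~\ref{nonprime:thm}.}
In both cases we construct a QFA formula for a given generating tuple $\bar a$.

(1) Let $P_1,\ldots,P_m$ be the minimal primes of $R$, and put $R_i=R/P_i$. Since $R$ is semiprime, $\bigcap_iP_i=0$. Choose $c_i=c_i(\bar a)$ in $\bigcap_{j\neq i}P_j$ but not in $P_i$. Then
$$P_i=\{z\in R:zRc_i=0\}.$$
In particular $R_i$ has arithmetical word problem. It is also an RFS-ring. Indeed, if $r\notin P_i$ then some $rsc_i$ is non-zero, and so lies outside some $\m\in\X(R)$. Then $r\notin\m$ and $c_i\notin\m$, and the latter implies $P_i\subseteq\m$.

So $R_i$ has a QFA formula $\phi_i$ for the image of $\bar a$, and it is finite or bi-interpretable with $\Z$. Let $J_i$ be the image of $P_1\cap\cdots\cap P_{i-1}$ in $R_i$, with $J_1=R_1$. It is the set of values of an arithmetical set of polynomials, so it is defined in $R_i$ by a formula $\eta_i(z,\bar a)$.

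For a tuple $\bar b$ in a ring $S$ put $P_i'=\{z\in S:zSc_i(\bar b)=0\}$, which is an ideal. Our formula says that $\bigcap_iP_i'=0$, that $S/P_i'\models\phi_i(\bar b)$, and that $\eta_i(z,\bar b)$ defines in $S/P_i'$ the image of $P_1'\cap\cdots\cap P_{i-1}'$.

Suppose $S$ is finitely generated and $\bar b$ satisfies this formula. Identify $S/P_i'$ with $R_i$ so that $\bar b$ corresponds to $\bar a$. Then
$$R\subseteq S\subseteq R_1\times\cdots\times R_m.$$
If the first $i-1$ coordinates of $s\in S$ vanish, then its $i$-th coordinate lies in $J_i$. So by subtracting an element of $R$ we can make the first $i$ coordinates vanish. After $m$ such steps we see that $S=R$.

(2) Let $N$ be the prime radical of $R$. Since $R$ is left Noetherian, $N^h=0$ for some $h\geq1$, and $R/N$ is finitely presented and has finitely many minimal primes. By (1), $R/N$ has a QFA formula $\phi$ for the image of $\bar a$. For $1\leq i<h$ choose finitely many generators $n_{ij}(\bar a)$ of the left ideal $N^i$. Choose also a finite presentation of the left $R/N$-module $N^i/N^{i+1}$ on these generators, with coefficients written as polynomials in $\bar a$.

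For a tuple $\bar b$ in a ring $S$ put $N_0'=S$, $N_h'=0$ and $N_i'=\sum_jSn_{ij}(\bar b)$ for $1\leq i<h$. Our formula says:
\begin{enumerate}
\item[(a)] $\bar b$ satisfies the defining relations of $R$.
\item[(b)] The $N_i'$ form a descending chain of ideals, and $N_1'N_i'\subseteq N_{i+1}'$.
\item[(c)] $S/N_1'\models\phi(\bar b)$.
\item[(d)] The chosen relations, evaluated at $\bar b$, generate the module of relations among the $n_{ij}(\bar b)$ in $N_i'/N_{i+1}'$.
\end{enumerate}
Suppose $S$ is finitely generated and $\bar b$ satisfies these conditions. The homomorphism $R\to S$ given by (a) maps $N^i$ into $N_i'$. By (c) and (d) it induces bijections $N^i/N^{i+1}\to N_i'/N_{i+1}'$ for $0\leq i<h$. So it is an isomorphism.\qed

\subsection{Undecidability}
Lemma~\ref{trace:lem} also yields infinite interpretable quotients.

\begin{prop}\label{primes:prop}
Let $P$ be a prime ideal of a finitely generated ring $R$ such that $R/P$ is a PI-ring. Then $P$ is definable in $R$ with parameters.
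\end{prop}
\begin{proof}
Let $\bar a$ generate $R$. By Lemma~\ref{PI:lem} there is $c\in R$, with non-zero central image in $R/P$, such that $(R/P)[1/c]$ is free of finite rank over a finitely generated central subring. In particular $(R/P)[1/c]$ is a finitely presented ring.

Let $I_0$ be the ideal generated by the $[c,a_i]$. The ring $(R/I_0)[1/c]$ is finitely generated. So the kernel of its map onto $(R/P)[1/c]$ is generated by the images of finitely many elements of $P$. Let $\bar r$ list these elements and the $[c,a_i]$. Then for each $z\in P$, some $c^mz$ lies in the ideal generated by $\bar r$.

Since $P$ is tracial, $T(\bar r)\subseteq P$. The ring $R'=R/T(\bar r)$ is interpretable in $R$, and $c$ is central in it. If $z\in P$ then $cz$ generates a nilpotent ideal of $R'$, so it lies in the Jacobson radical of $R'$. Conversely, if $cz$ lies in this radical then $cz\in P$, because the Jacobson radical of $R/P$ is zero. Then $z\in P$. As the Jacobson radical of a ring is definable, so is $P$.
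\end{proof}

\noindent\emph{Proof of Theorem~\ref{undecidable:thm}.}
Suppose first that the degrees of the members of $\X(R)$ are bounded. Then $R/\bigcap_{\m\in\X(R)}\m$ is an infinite PI-ring. By Lemma~\ref{justinfinite:lem} it has an infinite prime quotient. By Propositions~\ref{primes:prop} and~\ref{PI:prop}, $R$ interprets $\Z$ with parameters. So $Th(R)$ is undecidable.

Suppose the degrees are unbounded. By Theorem~\ref{definable:thm} and Lemma~\ref{frame:lem}, one system of formulas interprets in $R$, as its parameters vary, every finite set with a binary relation. For a sentence $\theta$ about a binary relation, let $\hat\theta$ say that for some parameters these formulas interpret a model of $\theta$. Then $\hat\theta$ is true in $R$ if $\theta$ has a finite model, and false if $\theta$ has no model. By Trakhtenbrot's theorem these two sets of sentences are recursively inseparable, see~\cite{ELTT}. So $Th(R)$ is undecidable.\qed

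\section{The necessity of the hypotheses}\label{sharp:sec}
In this section we prove Theorem~\ref{sharp:thm}. The first part uses a zero-one argument of the kind applied to finitely generated groups by Osin~\cite{Osin} and by Kharlampovich, Miasnikov and Osin~\cite{KMO}. We have to carry it out within residually finite groups.

\medskip
\noindent\emph{Proof of Theorem~\ref{sharp:thm}.}
(1) Let $v$ be the valuation of the ring $\Z_2$ of $2$-adic integers. For $\xi\in\Z_2\setminus\Z$ put $Y_\xi=\{n\in\Z:v(n-\xi)\text{ is even}\}$ and
$$G_\xi=\langle g,h,t\mid g\text{ commutes with }t^nht^{-n}\text{ for }n\in Y_\xi\rangle.$$
Then $G_\xi=H_\xi\rtimes\langle t\rangle$. Here $H_\xi$ is the right-angled Artin group on generators $g_i,h_j$, for $i,j\in\Z$, in which $g_i$ and $h_j$ are adjacent exactly when $j-i\in Y_\xi$. So $G_\xi$ is torsion-free and has a non-abelian free subgroup.

The group $G_\xi$ is residually finite. Indeed, for $s\geq1$ the set $Y_\xi\cup\{n:v(n-\xi)\geq s\}$ has period $2^s$. Use it to define adjacency between $g_i$ and $h_j$ for $i,j\in\Z/2^s\Z$. Reduction of indices then maps $G_\xi$ onto an extension of a finitely generated right-angled Artin group by $\Z/2^s\Z$, and such an extension is residually finite. For large $s$, any given finite set of vertices spans the same subgraph before and after reduction. So each non-trivial element of $H_\xi$ survives for large $s$. An element outside $H_\xi$ survives in $\Z/2^s\Z$ for large $s$.

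As in the proof of Corollary~\ref{examples:cor}, $R_\xi=\Z[G_\xi]$ is a prime RFS-ring. It contains a free non-commutative ring and is generated by $g^{\pm1},h^{\pm1},t^{\pm1}$. So $R_\xi\in\PP_6$. The word problem of this tuple determines $Y_\xi$. In turn $Y_\xi$ determines $\xi$, as the only point of $\Z_2$ in the closures of both $Y_\xi$ and $\Z\setminus Y_\xi$. A countable ring has only countably many $6$-tuples, so each isomorphism type occurs for at most countably many $\xi$.

Whether a given polynomial vanishes in $R_\xi$ depends only on the intersection of $Y_\xi$ with a finite set. Quantifiers over $R_\xi$ amount to countable unions and intersections over polynomials. So for each sentence $\phi$ the set $\{\xi:R_\xi\models\phi\}$ is Borel. It is invariant under $\xi\mapsto\xi+1$, because replacing $h$ by $tht^{-1}$ shows that $G_{\xi+1}\cong G_\xi$. This translation is ergodic for the Haar measure on $\Z_2$, so the set has measure $0$ or $1$. As there are countably many sentences, the rings $R_\xi$ have the same theory for all $\xi$ in a Borel set of measure $1$. These rings represent $2^{\aleph_0}$ isomorphism types.

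(2) Put $Q_n=M_n(\F_2)$. Let $R$ be the subring of $\prod_{n\geq1}Q_n$ generated by the two elements $x,y$ whose components are the matrices~\eqref{shifts:eqn}. It maps onto each $Q_n$, so it is an RFS-ring. A polynomial vanishes in $R$ if and only if it vanishes in every $Q_n$, so the word problem is arithmetical.

The element $(1-yx)x^{n-1}(1-xy)$ is non-zero in the $n$-th component only. Hence each $Q_n$ is an ideal and a direct factor of $R$, and these are all the minimal ideals of $R$. In particular $R\times Q_n^l\not\cong R$ for $l\geq1$.

Let $\phi$ be a sentence true in $R$. We may assume that its atomic subformulas are unnested. Let $\sim$ denote equivalence of rings with respect to such sentences of quantifier rank at most that of $\phi$. This relation has finitely many classes and is compatible with finite direct products~\cite{Hodges}. Choose $n$ such that $Q_n\sim Q_{n'}$ for infinitely many $n'$, and then $k,l\geq1$ such that $Q_n^k\sim Q_n^{k+l}$. Splitting off $k$ factors equivalent to $Q_n$, we obtain a ring $R'$ with
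$$R\sim R'\times Q_n^k\sim R'\times Q_n^{k+l}\sim R\times Q_n^l.$$
So the finitely generated ring $R\times Q_n^l$ satisfies $\phi$, and $R$ is not QFA.\qed

\end{document}
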